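\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\LIM}{LIM}

\begin{document}

\title[Negative powers of power-bounded operators]{Esterle's problem for power-bounded operators on Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}


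\begin{abstract}
We characterize the closed subsets $E$ of the unit circle such that every power-bounded Hilbert-space operator with spectrum in $E$ and sufficiently slowly growing negative powers is similar to a unitary. For contractions the condition is that $E$ have Lebesgue measure zero. For power-bounded operators it is an explicit imbalance condition on the measures carried by $E$. The same condition decides when the Sz.-Nagy--Foias stability theorem extends to power-bounded operators, and for which unitaries K\'erchy's similarity question has a positive answer. It holds whenever $E$ has packing dimension less than one, and for these sets we find the exact admissible growth exponent, including the endpoint. The vanishing of a Hausdorff measure, whatever the gauge, is not sufficient.
\end{abstract}

\keywords{Power-bounded operator, similarity, unitary, strong stability, dyadic martingale}
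\subjclass[2020]{47A10, 47A60, 47A65, 28A78}

\maketitle

\section{Introduction and statement of main results}\label{S:Intro}

All operators in this paper are bounded and act on complex Hilbert spaces, unless we say otherwise. An operator $T$, with spectrum $\sigma(T)$, is \emph{power-bounded} if $K(T):=\sup_{n\ge0}\|T^n\|<\infty$. Sz.-Nagy \cite{Na47} proved that $T$ is similar to a unitary if and only if it is invertible and both $T$ and $T^{-1}$ are power-bounded.

We shall determine exactly which spectra allow the hypothesis on $T^{-1}$ to be weakened. The answer requires some notation. Identify the unit circle $\TT$ with $[0,1)$ via $z=e^{2\pi it}$, and let $|\cdot|$ be normalized Lebesgue measure. Let $\cD_k$ be the set of half-open dyadic arcs of length $2^{-k}$ (the arcs of \emph{level}~$k$), and let $I^-,I^+$ be the left and right halves of an arc $I$. Starting from the trivial partition of $\TT$, perform $d$ rounds of subdivision. In each round, every arc $I$ is cut into $2^{k(I)}$ equal arcs, where $k(I)\ge0$ may depend on $I$. Let $\cP_d$ be the set of partitions so obtained; thus $\cP_1=\{\cD_k:k\ge0\}$. For a finite positive measure $\mu$ on $\TT$, put
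\[
b(\mu,P):=\sum_{I\in P}|\mu(I^+)-\mu(I^-)|,
\qquad
b_d(\mu):=\limsup_{\substack{P\in\cP_d\\ \mesh P\to0}}b(\mu,P),
\]
where $\mesh P:=\max_{I\in P}|I|$. We call a family of probability measures \emph{uneven} if there exist $d\ge1$ and $\delta>0$ such that $b_d(\mu)\ge\delta$ for all its members. A closed set is \emph{uneven} if the family of all probability measures on it is uneven.

\begin{theorem}\label{T:main}
For a closed set $E\subset\TT$, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $E$ is uneven.
\item For some positive sequence $u_n\to\infty$, every power-bounded operator $T$ with $\sigma(T)\subset E$ and $\|T^{-n}\|=O(u_n)$ is similar to a unitary.
\item Every power-bounded operator $T$ with $\sigma(T)\cap\TT\subset E$ is similar to a direct sum $U\oplus T_0$, where $U$ is unitary and $T_0^n\to0$ strongly.
\end{enumerate}
If $E$ is not uneven, then, for every $K>1$ and every positive sequence $u_n\to\infty$, there is an operator $T$ with $K(T)\le K$ and $\sigma(T)\subset E$ such that $\|T^{-n}\|=O(u_n)$ and $\|T^{-n}\|\to\infty$.
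\end{theorem}

For contractions, the analogue of (ii) holds precisely when $|E|=0$. Sufficiency was conjectured by Esterle and proved by Ransford \cite{Ra26} and by Verreault \cite{Ve26}. Earlier work had treated countable sets \cite{Za93}, Carleson sets \cite{Es94,Ke98} and contractions of finite defect \cite{Ra24}. Necessity is in \cite{Ra24}. When $|E|=0$, statement (iii) for contractions is a theorem of Sz.-Nagy and Foias \cite[Proposition~II.6.7]{NF10}; see \cite{KN97} for polynomially bounded operators. The tools behind these results, namely characteristic functions and von Neumann-type inequalities, are unavailable for power-bounded operators. For these one could instead use Banach-space theorems, such as the stability theorem for countable spectra \cite{AB88}, or Esterle's theorem \cite{Es23} that the Banach-space version of (ii) characterizes the strong $AA^+$ sets. Such sets are arithmetically special: they carry no probability measure whose Fourier coefficients tend to zero.

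In Hilbert space, a bound on the packing dimension $\dim_P$ is enough, and under it we can identify the admissible growth. We write $\Lambda_\alpha$ for $\alpha$-dimensional Hausdorff measure, and $\Lambda_h$ for Hausdorff measure with gauge~$h$.

\begin{theorem}\label{T:growth}
Let $E\subset\TT$ be a closed set with $\dim_PE<1$, and let $0<\alpha<1$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\Lambda_\alpha(E)=0$.
\item Every power-bounded operator $T$ with $\sigma(T)\subset E$ and
\begin{equation}\label{E:growth}
\log\|T^{-n}\|=O\bigl(n^{(1-\alpha)/(2-\alpha)}\bigr)\quad(n\to\infty)
\end{equation}
is similar to a unitary.
\end{enumerate}
\end{theorem}

The exponent is the one known for contractions with spectrum in a symmetric Cantor set \cite{Es94,ERZ95}. The hypothesis on $\dim_P E$ cannot be omitted, as part (ii) of the next result shows. Part (iv) shows that no fixed number of rounds would do in the definition of unevenness.

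\begin{theorem}\label{T:sets}
\begin{enumerate}[\normalfont(i)]
\item Every probability measure $\mu$ on a closed set $E$ satisfies $b_1(\mu)\ge1-\dim_PE$. Hence $E$ is uneven if $\dim_PE<1$.
\item For each increasing function $h:(0,\infty)\to(0,\infty)$ with $h(0^+)=0$, there is a closed set $E$ with $\Lambda_h(E)=0$ that is not uneven.
\item There is a Carleson set, that is, a closed set $E$ with $\log\dist(\cdot,E)\in L^1(\TT)$, that is not uneven.
\item For each $d\ge1$, there is an uneven set of Hausdorff dimension one carrying probability measures with $b_d(\mu)$ arbitrarily small.
\end{enumerate}
\end{theorem}

Two operators are \emph{quasisimilar} if they are intertwined in both directions by injective operators with dense range. K\'erchy asked whether a power-bounded operator quasisimilar to a singular unitary $U$ must be similar to $U$; see \cite{Ke89} and \cite[Question~20]{Ke15}. Gamal' \cite{Ga18} obtained positive answers under hypotheses that prevent the Fourier coefficients of the spectral measures from tending to zero. Our criterion gives the answer for every $U$. Let $\cM(U)$ be the family of spectral measures of unit vectors with respect to $U$.

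\begin{theorem}\label{T:Kerchy}
Let $U$ be a unitary operator. Every power-bounded operator quasisimilar to $U$ is similar to $U$ if and only if $\cM(U)$ is uneven.
\end{theorem}

The link between operators and the quantities $b_d$ is provided by the following two theorems, one for each direction.

\begin{theorem}\label{T:upper}
Let $T$ be power-bounded, let $x,y$ be vectors, and let $\nu$ be a complex measure on $\TT$ with $\langle T^nx,y\rangle=\int z^n\,d\nu$ for all $n\ge0$. If $b_d(|\nu|)\ge\delta\|\nu\|$, where $0<\delta\le1$, then
\[
\|\nu\|\le C_d\,\delta^{-2d-3}K(T)^{2d+1}\|x\|\,\|y\|,
\]
where $C_d$ depends only on $d$.
\end{theorem}

\begin{theorem}\label{T:renorm}
Given $K>1$ and $M\ge1$, there exist $d\ge1$, $\delta\in(0,1)$ and $M'<\infty$ for which the following holds. For every probability measure $\mu$ with $b_d(\mu)<\delta$ and every $n_0\ge1$, there is an equivalent Hilbert norm on $L^2(\mu)$ in which the operator $T$ of multiplication by $z$ satisfies
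\[
\sup_{n\ge-n_0}\|T^n\|\le K,\qquad
\sup_{n\in\ZZ}\|T^n\|\le M',\qquad
\liminf_{n\to\infty}\|T^{-n}\|\ge M.
\]
\end{theorem}

We shall use several immediate properties of $b_d$ without comment. It increases with $d$. It satisfies $|b_d(\mu)-b_d(\mu')|\le\|\mu-\mu'\|$, and $b_d(\mu)$ is at least the mass of any atom of $\mu$. It does not increase when $\mu$ is restricted to a finite union of dyadic arcs. It is unchanged when $\mu$ is transplanted affinely from $[0,1)$ to a dyadic arc. Finally, it vanishes for Lebesgue measure, so $\TT$ is not uneven.

\section{Proof of Theorem~\ref{T:upper}}\label{S:upper}

We begin with two lemmas. In this section and the next, $C$ denotes an absolute constant and $C_d$ a constant depending only on $d$. Their values may change from line to line. Distances are Euclidean.

\begin{lemma}\label{L:haar}
Let $\lambda$ be a finite positive measure on $\TT$, let $I$ be a dyadic arc, and let $|I|\le t\le1/4$. Then
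\[
|\lambda(I^+)-\lambda(I^-)|\le Ct^2\|\lambda\|+\frac Ct\sup_{n\ge t/|I|}\Bigl|\int z^n\,d\lambda\Bigr|.
\]
\end{lemma}

\begin{proof}
Choose the sign in $h:=\pm(1_{I^+}-1_{I^-})$ so that $\int h\,d\lambda\ge0$. Replace each of the three jumps of $h$ by a linear ramp of width $t|I|$, placed on the lower side of the jump. This produces a continuous function $g\ge h$ with $\|g-h\|_1\le2t|I|$.

Since $h$ has mean zero, $|\widehat h(n)|\le2\pi|n||I|^2$. Hence $|\widehat g(n)|\le Ct|I|$ when $|n|<t/|I|$, and there are at most $3t/|I|$ such integers $n$. For all $n\ne0$ we have $|\widehat g(n)|\le C\min\{|I|,(t|I|n^2)^{-1}\}$, so $\sum_n|\widehat g(n)|\le C/t$. Now expand $g$ in its Fourier series in the inequality $\int h\,d\lambda\le\int g\,d\lambda$, and use $|\int z^{-n}\,d\lambda|=|\int z^n\,d\lambda|$.
\end{proof}

\begin{lemma}\label{L:overlap}
Put $\rho_I(z):=(1+\dist(z,I)/|I|)^{-3/2}$. Then $\sum_{I\in P}\rho_I\le C_d$ on $\TT$ for every $P\in\cP_d$.
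\end{lemma}

\begin{proof}
Suppose that an arc $J$ is cut into $N$ equal arcs $I$. The sum of the $\rho_I(z)$ is at most $C$, and also at most $N(|J|/(N\dist(z,J)))^{3/2}$. It is therefore at most $C\rho_J(z)$. Apply this to each of the $d$ rounds.
\end{proof}

In the proof below, $T^n$ is split into $2d+1$ factors. That splitting into more than two factors gives additional information about power-bounded operators was discovered by Pisier \cite{Pi01}.

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Write $K:=K(T)$, and fix a number $\theta\le1/(4d)$ of the form $2^{-r}$, with $r$ an integer. For a dyadic arc $J$ with $|J|\le\theta$ and left endpoint $\zeta_J$, define
\[
N_J:=\theta/|J|,\qquad D_J(z):=\frac1{N_J}\sum_{i=0}^{N_J-1}(\overline{\zeta_J}z)^i.
\]
As $J$ runs through $\cD_l$, the point $\zeta_J$ runs through the $2^l$-th roots of unity. By orthogonality, with $N=2^l\theta$, every vector $v$ satisfies
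\begin{equation}\label{E:planch}
\sum_{J\in\cD_l}\|D_J(T)v\|^2=\frac{2^l}{N^2}\sum_{i=0}^{N-1}\|T^iv\|^2\le\frac{K^2}{\theta}\|v\|^2.
\end{equation}
The same bound holds for the adjoints $D_J(T)^*$.

Let $P\in\cP_d$ have mesh $2^{-k}\le\theta$, and let $P_1,\dots,P_d=P$ be the partitions after the successive rounds. Replacing each $P_j$ by its common refinement with $\cD_k$, we may assume that all of them have mesh at most $\theta$. For $I\in P$, let $I_j$ be the arc of $P_j$ containing $I$, and put
\[
F_I:=D_{I_1}\cdots D_{I_d},\qquad W_I:=|F_I|^2\quad\text{on }\TT.
\]
Applying \eqref{E:planch} once for each round, starting with the last, we get
\[
\sum_{I\in P}\|F_I(T)x\|^2\le\Bigl(\frac{K^2}\theta\Bigr)^d\|x\|^2,
\qquad
\sum_{I\in P}\|F_I(T)^*y\|^2\le\Bigl(\frac{K^2}\theta\Bigr)^d\|y\|^2.
\]
On $\TT$ we have $D_J=(\overline{\zeta_J}z)^{N_J-1}\overline{D_J}$. Hence $F_I^2=c_Iz^{m_I}W_I$, where $|c_I|=1$ and $0\le m_I\le d\theta/|I|$. For $n\ge m_I$, it follows that
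\[
\Bigl|\int z^nW_I\,d\nu\Bigr|=|\langle T^{n-m_I}F_I(T)x,F_I(T)^*y\rangle|.
\]
Writing $\beta_I(\nu):=\sup_{n\ge d\theta/|I|}|\int z^nW_I\,d\nu|$, we deduce by Cauchy--Schwarz that
\begin{equation}\label{E:beta}
\sum_{I\in P}\beta_I(\nu)\le\theta^{-d}K^{2d+1}\|x\|\,\|y\|.
\end{equation}

Next we estimate the weights. We have $|D_J|\le1$ on $\TT$ and $|1-D_J|\le\pi\theta$ on $J$, so
\begin{equation}\label{E:W1}
1-2\pi d\theta\le W_I\le1\quad\text{on }I.
\end{equation}
Also $|D_I(z)|\le\min\{1,2|I|/(\theta|z-\zeta_I|)\}$. Thus $W_I\le|D_I|^2\le|D_I|^{3/2}\le8\theta^{-3/2}\rho_I$. Using Lemma~\ref{L:overlap} for the first inequality below, we obtain, for $z\in\TT$ and $s>0$,
\begin{equation}\label{E:W2}
\sum_{I\in P}W_I(z)\le C_d\theta^{-3/2},
\qquad
\sum_{I\in P:\,|z-\zeta_I|\ge s}W_I(z)\le\frac{4\mesh P}{(\theta s)^2}.
\end{equation}

We now pass from $\nu$ to $|\nu|$. Given $\eps>0$, choose a continuous function $\phi$ with $|\phi|\le1$ and $\||\nu|-\phi\nu\|<\eps$. Then
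\[
\sum_{I}\beta_I(|\nu|)\le\sum_I\beta_I(\nu)+\|\nu\|\sup_{z\in\TT}\sum_IW_I(z)|\phi(z)-\phi(\zeta_I)|+C_d\theta^{-3/2}\eps.
\]
By \eqref{E:W2} and uniform continuity, the middle term tends to zero with $\mesh P$. As $\eps$ is arbitrary, \eqref{E:beta} holds for $|\nu|$, up to an error that tends to zero with $\mesh P$.

Apply Lemma~\ref{L:haar} to each $I\in P$, with $\lambda=W_I|\nu|$ and $t=d\theta$. Sum over $I$, use \eqref{E:W1} and \eqref{E:W2}, and let $\mesh P\to0$. The result is
\[
\delta\|\nu\|\le b_d(|\nu|)\le C_d\theta^{1/2}\|\nu\|+C_d\theta^{-d-1}K^{2d+1}\|x\|\,\|y\|.
\]
To finish, take the largest permissible $\theta$ such that $C_d\theta^{1/2}\le\delta/2$.
\end{proof}

\section{Proof of Theorem~\ref{T:renorm}}\label{S:renorm}

If $\mu$ is Lebesgue measure, it suffices to give a large weight to the negative Fourier coefficients. We imitate this on those arcs where $\mu$ resembles Lebesgue measure. The first lemma treats a single arc, and the second will control the effect of the exceptional arcs.

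For $a\in\RR$, let $e_a(t):=e^{2\pi iat}1_{[0,1)}(t)$. Let $\Pi_a$ be the orthogonal projection of $L^2(\RR)$ onto the functions $g$ whose Fourier transform $\int g(t)e^{-2\pi i\xi t}\,dt$ vanishes for $\xi>a$. For $g\in L^2[0,1)\subset L^2(\RR)$, put
\[
m(g):=\int_0^1g(t)\,dt,\qquad q(g):=\|\Pi_0(g-m(g)e_0)\|^2.
\]

\begin{lemma}\label{L:line}
If $a\ge1$ and $g\in L^2[0,1)$, then
\[
q(e_ag)+|m(e_ag)|^2\le q(g)+Ca^{-1/2}\|g\|^2
\quad\text{and}\quad
q(e_{-a})\ge1-Ca^{-1/2}.
\]
\end{lemma}

\begin{proof}
As $|\widehat{e_0}(\xi)|\le1/(\pi|\xi|)$, both $\|e_0-\Pi_{a/2}e_0\|$ and $\|\Pi_{-a/2}e_0\|$ are at most $a^{-1/2}$. Let $h:=e_ag$, and write $h=h_0+m(h)e_0$, so that $h_0\perp e_0$. Expanding the square, we find that
\[
\|\Pi_{a/2}h\|^2\ge\|\Pi_{a/2}h_0\|^2+|m(h)|^2-3a^{-1/2}\|g\|^2,
\]
and here $\|\Pi_{a/2}h_0\|^2\ge q(h)$. On the other hand,
\[
\|\Pi_{a/2}h\|=\|\Pi_{-a/2}g\|\le q(g)^{1/2}+a^{-1/2}\|g\|.
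\]
This gives the first inequality. The second holds because $|m(e_{-a})|\le1/a$ and $\|e_{-a}-\Pi_0e_{-a}\|=\|e_0-\Pi_ae_0\|\le a^{-1/2}$.
\end{proof}

Now let $\mu$ be a probability measure and let $L\ge1$ be an integer. Norms of functions on $\TT$ are taken in $L^2(\mu)$. Write $\langle f\rangle_I$ for the $\mu$-average of $f$ over $I$, and $\EE_k$ for conditional expectation with respect to $\cD_k$. The \emph{cells} of an arc $I\in\cD_k$ are its $2^L$ subarcs of level $k+L$, and we set
\[
\Delta_If:=1_I(\EE_{k+L}f-\EE_kf).
\]
As $I$ ranges over the arcs whose levels lie in one residue class modulo $L$, the $\Delta_I$ are mutually orthogonal projections.

The next lemma is a relative of Weigt's theorem on restricted Haar functions \cite{We20}.

\begin{lemma}\label{L:restrict}
Let $\cG$ be a finite family of dyadic arcs of positive $\mu$-measure whose levels are congruent modulo $L$, and let $B$ be a Borel set. Suppose that $\mu(B\cap I)\le\eta\mu(I)$ and $\mu(J)\ge2^{-L-1}\mu(I)$ for all $I\in\cG$ and all cells $J$ of $I$. Then $\Delta:=\sum_{I\in\cG}\Delta_I$ satisfies
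\[
\|\Delta(1_Bf)\|^2\le(2^{L+1}\eta+4\sqrt\eta)\|f\|^2\quad(f\in L^2(\mu)).
\]
\end{lemma}

\begin{proof}
By duality, it is enough to prove the same bound for $\int_B|f|^2\,d\mu$ when $f=\Delta f$. For such $f$ and for $I\in\cG$, the sum of the $\Delta_{I'}f$ over those $I'\in\cG$ that strictly contain $I$ is equal to $\langle f\rangle_I$ on $I$. Hence
\[
\int_B|f|^2\,d\mu=\sum_{I\in\cG}\int_B|\Delta_If|^2\,d\mu
+2\re\sum_{I\in\cG}\overline{\langle f\rangle_I}\,\langle\Delta_If,\Delta_I1_B\rangle.
\]
The function $\Delta_If$ is constant on each cell $J$ of $I$, and $\mu(B\cap J)\le2^{L+1}\eta\mu(J)$. So the first sum is at most $2^{L+1}\eta\|f\|^2$.

Put $a_I:=\|\Delta_I1_B\|^2$ for $I\in\cG$. Bessel's inequality gives $\sum_{I\subset I_0}a_I\le\eta\mu(I_0)$ for $I_0\in\cG$. By considering maximal arcs of $\cG$, the same follows for every dyadic arc $I_0$. The dyadic Carleson embedding theorem, which holds for any $\mu$ by Doob's inequality, now yields $\sum_Ia_I|\langle f\rangle_I|^2\le4\eta\|f\|^2$. By Cauchy--Schwarz, the second term above is at most $4\sqrt\eta\|f\|^2$.
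\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:renorm}]
Put $\kappa:=1/(4M^2)$, choose an integer $p\ge1$ with $2K^{2-2p}\le(K^2-1)\kappa/2$, and let $d:=p+1$. Let $\eps\in(0,1/2)$ be a small number, to be fixed in terms of $K$ and $M$. Choose, in this order, positive integers $r,L$ and a number $\eta\in(0,1)$ such that
\[
R:=2^r\ge\eps^{-2},\qquad L\ge2r/\eps,\qquad2^{L+1}\eta+4\sqrt\eta\le\eps^2.
\]
Set $\delta:=\eps\eta^p/(L2^{L+1})$. Given $\mu$ with $b_d(\mu)<\delta$, and given $n_0$, fix $k_0\ge L$ with $2^{k_0}\ge Rn_0$.

\emph{Step 1: good arcs.}
Let $\cG_0$ consist of the dyadic arcs $I$ of level at least $k_0$ such that $\mu(I)>0$ and
\begin{equation}\label{E:flat}
|2^L\mu(J)-\mu(I)|\le\eps\mu(I)\quad\text{for every cell $J$ of $I$}.
\end{equation}
Having defined $\cG_j$, let $B_{j,l}$ be the union of the arcs in $\cD_l\setminus\cG_j$. Let $\cG_{j+1}$ consist of those $I\in\cG_j$ such that $\mu(B_{j,l}\cap I)\le\eta\mu(I)$ for every $l$ exceeding the level of $I$. We claim that
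\begin{equation}\label{E:half}
\mu(B_{p,k})\le1/2\quad\text{for all large }k.
\end{equation}

Suppose that $k\ge k_0$ and $\mu(B_{p,k})>1/2$. Any arc $I\notin\cG_{j+1}$ can be cut into equal dyadic arcs in such a way that those not in $\cG_j$ have total mass at least $\eta\mu(I)$. (If $I\notin\cG_j$, leave it uncut.) Starting from $\cD_k$ and doing this $p$ times, we get a partition $P\in\cP_d$ in which the arcs not in $\cG_0$ have total mass at least $\eta^p/2$. Each such arc $I$ of positive mass has a cell $J$ violating \eqref{E:flat}. If $I=J_0\supset\dots\supset J_L=J$ are the intermediate dyadic arcs, then
\[
\eps2^{-L}\mu(I)\le|\mu(J)-2^{-L}\mu(I)|\le\sum_{i=0}^{L-1}|\mu(J_i^+)-\mu(J_i^-)|.
\]
Let $P^{(i)}$ be obtained by cutting every arc of $P$ into $2^i$ equal arcs. This cut can be merged with the last round, so $P^{(i)}\in\cP_d$. Summing over $I$, we see that $b(\mu,P^{(i)})\ge\delta$ for some $i<L$. As $\mesh P^{(i)}\le2^{-k}$ and $b_d(\mu)<\delta$, this can happen for only finitely many $k$. This proves \eqref{E:half}.

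\emph{Step 2: quadratic forms.}
For $I\in\cG_0\cap\cD_k$ and $f\in L^2(\mu)$, let $f_I\in L^2[0,1)$ be the step function obtained by restricting $\EE_{k+L}f$ to $I$ and rescaling $I$ to $[0,1)$. Define $q_I(f):=\mu(I)q(f_I)$. From \eqref{E:flat} we have
\begin{equation}\label{E:compare}
\mu(I)\|f_I\|^2\le(1+2\eps)\int_I|f|^2\,d\mu,
\qquad|m(f_I)-\langle f\rangle_I|\le\eps\|f_I\|.
\end{equation}
Since $q$ is unaffected by adding a constant, $q_I(f)=q_I(\Delta_If)$, and so
\begin{equation}\label{E:qI}
q_I(f)\le(1+2\eps)\|\Delta_If\|^2.
\end{equation}
For each residue class $s$ modulo $L$, let $Q_{j,s}(f)$ be the sum of $q_I(f)$ over all $I\in\cG_j$ with level in $s$. Let $Q_j:=L^{-1}\sum_sQ_{j,s}$. By \eqref{E:qI}, these are positive quadratic forms bounded by $2\|f\|^2$. They vanish on constants.

\emph{Step 3: the main estimate.}
We shall prove that
\begin{equation}\label{E:key}
Q_{j+1}(z^nf)\le Q_j(f)+C\eps\|f\|^2\quad(n\ge-n_0,\ j\ge0).
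\end{equation}

Whenever $|n|\le2^l/R$, there is a unimodular function $\chi$, constant on each arc of $\cD_l$, with $|z^n-\chi|\le2\pi/R$. Replacing $z^nf$ by $\chi f$ changes each $Q_{j+1,s}$ by at most $C\eps\|f\|^2$. Moreover, $q_I(\chi f)=q_I(f)$ if $I$ has level at least $l$. Taking $l=k_0$, we obtain \eqref{E:key} for $|n|\le2^{k_0}/R$.

Now let $n>2^{k_0}/R$. Call an integer $k$ \emph{adapted} to $n$ if $2^kR\le n\le2^{k+L}/R$. The adapted integers are positive and consecutive, and their number is between $L-2r\ge(1-\eps)L$ and $L$. Residue classes containing none of them contribute at most $2\eps\|f\|^2$ to $Q_{j+1}(z^nf)$. So fix an adapted $k$, let $s$ be its class, take $\chi$ as above with $l=k+L$, and put $g:=\chi f$. It suffices to show that
\begin{equation}\label{E:keys}
Q_{j+1,s}(g)\le Q_{j,s}(f)+C\eps\|f\|^2.
\end{equation}
We consider separately the levels in $s$ above, equal to, and below $k$. Write $B:=B_{j,k}$.

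At levels above $k$, we have $q_I(g)=q_I(f)$.

If $I\in\cG_j\cap\cD_k$, then $|g_I-ce_af_I|\le(2\pi/R)|f_I|$, where $|c|=1$ and $a=n2^{-k}\ge\eps^{-2}$. By Lemma~\ref{L:line} and \eqref{E:compare},
\[
q(g_I)+|\langle g\rangle_I|^2\le q(f_I)+C\eps\|f_I\|^2.
\]
Multiplying by $\mu(I)$ and summing, we get
\begin{equation}\label{E:middle}
\sum_{I\in\cG_j\cap\cD_k}q_I(g)+\|1_{\TT\setminus B}\EE_kg\|^2\le\sum_{I\in\cG_j\cap\cD_k}q_I(f)+C\eps\|f\|^2.
\end{equation}

Lastly, let $\cG$ be the family of arcs of $\cG_{j+1}$ whose levels lie in $s$ and are less than $k$. By the definition of $\cG_{j+1}$, Lemma~\ref{L:restrict} applies to $\cG$ and $B$. These levels are at most $k-L$, so $\Delta g=\Delta\EE_kg$. Thus $\|\Delta g\|\le\|1_{\TT\setminus B}\EE_kg\|+\eps\|f\|$, and \eqref{E:qI} gives
\begin{equation}\label{E:coarse}
\sum_{I\in\cG}q_I(g)\le(1+2\eps)\|\Delta g\|^2\le\|1_{\TT\setminus B}\EE_kg\|^2+C\eps\|f\|^2.
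\end{equation}
Adding \eqref{E:middle}, \eqref{E:coarse} and the terms of level above $k$, and recalling that $\cG_{j+1}\subset\cG_j$, we obtain \eqref{E:keys}.

\emph{Step 4: the new norm.}
Define
\[
\|f\|_*^2:=\kappa\|f\|^2+\sum_{j=1}^pK^{2j-2p}Q_j(f).
\]
This is a Hilbert norm, and $\kappa\|f\|^2\le\|f\|_*^2\le(\kappa+2p)\|f\|^2$. So we may take $M':=(1+2p/\kappa)^{1/2}$. For $n\ge-n_0$, the estimate \eqref{E:key} and the bound $Q_0(f)\le2\|f\|^2$ give
\[
\|z^nf\|_*^2\le(\kappa+Cp\eps+2K^{2-2p})\|f\|^2+K^2\sum_{j=1}^{p-1}K^{2j-2p}Q_j(f)\le K^2\|f\|_*^2,
\]
provided that $Cp\eps\le(K^2-1)\kappa/2$.

Finally, let $f=z^{-n}$ with $n$ large. If $k$ is adapted to $n$ and $I\in\cG_p\cap\cD_k$, then $|f_I-ce_{-a}|\le2\pi/R$, where $|c|=1$ and $a\ge\eps^{-2}$. Hence $q_I(f)\ge(1-C\eps)\mu(I)$ by Lemma~\ref{L:line}. Summing over these $I$ and $k$ and using \eqref{E:half}, we find that
\[
\|z^{-n}\|_*^2\ge Q_p(z^{-n})\ge(1-\eps)(1-C\eps)/2\ge1/4=M^2\|1\|_*^2,
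\]
provided that $\eps$ is smaller than an absolute constant.
\end{proof}

\section{Proofs of Theorems~\ref{T:main} and~\ref{T:Kerchy}}\label{S:main}

We first put Theorem~\ref{T:upper} in operator form. Recall that a probability measure that is absolutely continuous with respect to a member of $\cM(U)$ itself belongs to $\cM(U)$.

\begin{lemma}\label{L:intertwine}
Let $U$ be a unitary with $b_d\ge\delta$ on $\cM(U)$, where $0<\delta\le1$. Let $T$ be power-bounded, and suppose that $XT=UX$. Then the restriction of $T^*$ to $(\ker X)^\perp$ is invertible, and all its integer powers have norm at most $M:=C_d\delta^{-2d-3}K(T)^{2d+1}$.
\end{lemma}

\begin{proof}
Given vectors $x,v$, let $\nu$ be the measure with $\int z^n\,d\nu=\langle U^nXx,v\rangle$ for all $n\in\ZZ$. For $n\ge0$, this equals $\langle T^nx,X^*v\rangle$. Either $\nu=0$ or $|\nu|/\|\nu\|\in\cM(U)$, so Theorem~\ref{T:upper} gives
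\[
|\langle x,X^*U^nv\rangle|\le\|\nu\|\le M\|x\|\,\|X^*v\|\quad(n\in\ZZ).
\]
Thus each map $X^*v\mapsto X^*U^nv$ is well defined, and extends to an operator of norm at most $M$ on $(\ker X)^\perp$, the closure of the range of $X^*$. As $T^*X^*=X^*U^{-1}$, the result follows.
\end{proof}

We also need a standard functional calculus; see \cite[Chapters~3 and~5]{CF68}. Let $\cA$ be the algebra of functions $\varphi$ on $\TT$ with $\sum_n|\widehat\varphi(n)|e^{\sqrt{|n|}}<\infty$. It is a regular Banach algebra on $\TT$, so it admits partitions of unity. Suppose that
\begin{equation}\label{E:beurling}
\|T^n\|\le Ae^{\sqrt{|n|}}\quad(n\in\ZZ).
\end{equation}
Then $\varphi(T):=\sum_n\widehat\varphi(n)T^n$ defines a continuous homomorphism on $\cA$. A closed set $E\subset\TT$ contains $\sigma(T)$ if and only if $\varphi(T)=0$ for all $\varphi\in\cA$ vanishing near $E$. In that case, for $\lambda\notin E$, we have $(\lambda-T)^{-1}=\varphi(T)$, where $\varphi\in\cA$ is any function with $(\lambda-z)\varphi=1$ near $E$. So $\|(\lambda-T)^{-1}\|$ is bounded in terms of $A$, $E$ and $\lambda$ alone. Consequently the inclusion $\sigma(T)\subset E$ passes to direct sums and ultraproducts of operators satisfying \eqref{E:beurling} with a common~$A$.

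\begin{proof}[Proof of Theorem~\ref{T:main}]
(i)$\Rightarrow$(ii). By Lemma~\ref{L:intertwine} with $X$ invertible, for each $K$ there is a number $M(K)$ such that
\begin{equation}\label{E:apriori}
\sup_{n\ge1}\|T^{-n}\|\le M(K)
\end{equation}
whenever $T$ is similar to a unitary, $\sigma(T)\subset E$ and $K(T)\le K$. We turn this a priori bound into a growth condition by compactness. For a result of the same kind in Banach spaces, see \cite{Es23}.

We claim that, for each integer $m\ge1$, there is an integer $N_m$ for which the following holds. If $K\in\{1,\dots,m\}$, and if $T$ satisfies $\sigma(T)\subset E$, $K(T)\le K$ and
\[
\|T^{-n}\|\le mn\quad(n\ge1),\qquad\|T^{-n}\|\le m\quad(1\le n\le N_m),
\]
then $\|T^{-m}\|\le M(K)+1$. If not, then for some fixed $K$ there is a counterexample $T_N$ for every value $N$ of $N_m$. Let $T$ be their ultraproduct along a free ultrafilter. It acts on a Hilbert space and satisfies $\sigma(T)\subset E$, $K(T)\le K$ and $\sup_{n\ge1}\|T^{-n}\|\le m$. By Sz.-Nagy's theorem it is similar to a unitary. But $\|T^{-m}\|\ge M(K)+1$, contrary to \eqref{E:apriori}. This proves the claim.

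We may suppose that $0=N_0<N_1<N_2<\cdots$. Set $u_n:=\sqrt m$ for $N_{m-1}<n\le N_m$. Then $u_n\to\infty$ and $u_n\le n$. Suppose that $\sigma(T)\subset E$, that $K(T)$ is at most the integer $K$, and that $\|T^{-n}\|\le Au_n$ for all $n\ge1$. The claim then applies for every $m\ge\max\{K,A^2\}$. So $T^{-1}$ is power-bounded, and $T$ is similar to a unitary.

(i)$\Rightarrow$(iii). Let $T$ act on $H$. We use its isometric asymptote \cite{Na47,Ke89}. Fix a Banach limit $\LIM$. Let $H'$ be the Hausdorff completion of $H$ for the seminorm $(\LIM\|T^nx\|^2)^{1/2}$, and let $X:H\to H'$ be the canonical map. Then $XT=VX$ for an isometry $V$, and
\[
H_0:=\ker X=\{x:T^nx\to0\}.
\]
Every operator commuting with $T$ is bounded for the seminorm. Applying this to resolvents shows that $\sigma(V)\subset\sigma(T)$. As $E\ne\TT$, the spectrum of $V$ is not the closed disk. So $V$ is unitary and $\sigma(V)\subset E$.

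Let $\pi$ be the orthogonal projection onto $H_1:=H_0^\perp$, and let $T_1:=\pi T|_{H_1}$. By Lemma~\ref{L:intertwine}, $T_1$ is similar to a unitary. Define $Y:H_1\to H$ by
\[
\langle Yx,y\rangle:=\LIM\langle T^nT_1^{-n}x,y\rangle.
\]
Then $TY=YT_1$, and $\pi Y$ is the identity on $H_1$. Therefore $(x_1,x_0)\mapsto Yx_1+x_0$ is a similarity between $T_1\oplus T|_{H_0}$ and $T$.

Finally, suppose that $E$ is not uneven. Let $K>1$ and $u_n\to\infty$ be given; we may assume that $u_n\le n$. For each $j\ge1$, apply Theorem~\ref{T:renorm} with $M=j$, with a suitable probability measure on $E$, and with $n_0$ so large that $u_n\ge M'$ for $n>n_0$. Call the resulting operator $T_j$, and let $T:=\bigoplus_jT_j$. Then $K(T)\le K$ and $\|T^{-n}\|\le\max\{K,u_n\}$, while $\|T^{-n}\|\to\infty$. Also $\sigma(T)\subset E$, by the remarks preceding the proof. This gives the last assertion of the theorem and shows that (ii) fails. As each $T_j$ is similar to a unitary, $T^nx\to0$ only for $x=0$. Since $T$ is not similar to a unitary, (iii) fails too.
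\end{proof}

\begin{remark}
Suppose only that $|E|=0$, but replace the condition $K(T)\le K$ by the condition that $\|f(T)\|\le K\max_\TT|f|$ for all polynomials $f$. Then \eqref{E:apriori} holds with $M(K)=K$. Indeed, by the Rudin--Carleson theorem, $z^{-n}$ agrees on $E$ with a function of norm one in the disk algebra. The compactness argument is unchanged. Thus (ii) holds for polynomially bounded operators on every closed null set.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:Kerchy}]
Suppose that $\cM(U)$ is uneven, that $T$ is power-bounded, and that $XT=UX$, where $X$ is injective with dense range. By Lemma~\ref{L:intertwine}, $T$ is similar to a unitary. Two unitaries intertwined by an injective operator with dense range are unitarily equivalent \cite[Proposition~II.3.4]{NF10}. Hence $T$ is similar to $U$.

Conversely, suppose that $\cM(U)$ is not uneven. Call a dyadic arc \emph{even} if it carries measures $\mu_i\in\cM(U)$ with $b_i(\mu_i)\to0$. Then $\TT$ is even. One half of an even arc has $\mu_i$-mass at least $1/2$ for infinitely many $i$, and by taking normalized restrictions we see that this half is even. So there is a decreasing sequence of even arcs $J_k\in\cD_k$.

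Given $k$, $d$ and $\delta\in(0,1)$, choose $\mu\in\cM(U)$ carried by $J_k$ with $b_d(\mu)<\delta/2$. All atoms of $\mu$ have mass less than $1/2$, so $\mu(J_l)<1/2$ for some $l>k$. The normalized restriction $\mu'$ of $\mu$ to $J_k\setminus J_l$ then has $b_d(\mu')<\delta$.

Repeating this, we find mutually singular measures $\nu_j\in\cM(U)$ such that Theorem~\ref{T:renorm} applies to $\nu_j$ with $K=2$ and $M=j$. Let $T_j$ be the resulting operators. We have $U\cong U_0\oplus\bigoplus_{j\ge1}U_j$, where $U_j$ is multiplication by $z$ on $L^2(\nu_j)$. The operator $T:=U_0\oplus\bigoplus_{j\ge1}T_j$ is power-bounded and is not similar to a unitary. It is quasisimilar to $U$: take direct sums of the similarities between $T_j$ and $U_j$, each scaled to have norm one.
\end{proof}

\section{Proof of Theorem~\ref{T:sets}}\label{S:sets}

Recall that a closed set $E$ with $\dim_PE<s$ is a countable union of closed sets of upper box dimension less than $s$.

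\begin{proof}[Proof of Theorem~\ref{T:sets}]
(i) Let $S_k:=-\sum_{I\in\cD_k}\mu(I)\log_2\mu(I)$. By concavity,
\[
-t\log_2t-(1-t)\log_2(1-t)\ge1-|2t-1|\quad(0\le t\le1).
\]
Hence $S_{k+1}-S_k\ge1-b(\mu,\cD_k)$, and so $\liminf_kS_k/k\ge1-b_1(\mu)$. If $\mu$ is carried by a set of upper box dimension less than $s$, then $S_k\le sk$ for large $k$, and therefore $b_1(\mu)\ge1-s$. When $s>\dim_PE$, every probability measure on $E$ is a norm limit of such measures.

\smallskip
The remaining parts use a common construction. Given compact sets $F_q$ $(q\ge1)$ and positive integers $l_1<l_2<\cdots$, place an affine copy of $F_q$ in the dyadic arc $[2^{-l_q},2^{1-l_q})$. Let $E$ consist of these copies, the endpoints of the arcs, and the point $0$. Then $E$ is closed. If there are probability measures $\mu_q$ with $\mu_q(F_q)\to1$ and $b_d(\mu_q)\to0$, then $E$ carries probability measures for which $b_d$ is arbitrarily small.

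We describe $\mu_q$ as the law of a point with random binary digits. Given the successive partitions $P_1,\dots,P_d$ leading to $P\in\cP_d$, let $\tau_j$ be the level of the arc of $P_j$ containing this point. Then $\tau_1\le\dots\le\tau_d$ are stopping times, $\tau_1$ is constant, and $\tau_{j+1}$ is determined by the first $\tau_j$ digits. In (ii) and (iv), each digit, given its predecessors, is either fair or forced to be zero. In that situation, $b(\mu_q,P)$ is the probability that digit $\tau_d+1$ is forced.

(ii) Fix $q$. Choose $0=k_0<k_1<\cdots$ with $k_{i+1}>k_i+q$ and $2^{k_i}h(2\pi2^{-k_{i+1}})\le2^{-i}$. The digits in positions $(k_i,k_{i+1}]$ form block $i$, and different blocks are independent. The first $q$ digits of a block are fair. If they all vanish, we call the block \emph{null} and force its remaining digits to vanish. Otherwise the remaining digits are fair.

Almost surely, infinitely many blocks are null. The points for which block $i$ is null lie in $2^{k_i}$ arcs of level $k_{i+1}$. So $\mu_q$ is carried by a Borel set of $\Lambda_h$-measure zero. Let $F_q$ be a compact subset of this set with $\mu_q(F_q)>1-1/q$. Then $\Lambda_h(E)=0$.

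Let $A_j$ be the event that digit $\tau_j+1$ lies in a null block. Then $A_1$ has probability $2^{-q}$. On $A_{j+1}\setminus A_j$, digit $\tau_{j+1}+1$ lies in a later block than digit $\tau_j+1$. Given the first $\tau_j$ digits, that later block is specified, and it is null with conditional probability $2^{-q}$. So $A_{j+1}\setminus A_j$ has probability at most $2^{-q}$. Hence $b_d(\mu_q)\le d2^{-q}$ for every $d$, and $E$ is not uneven.

(iii) Let the digits be independent, each equal to $1$ with probability $(1+2^{-q})/2$. Then $b_d(\mu_q)=2^{-q}$ for every $d$. By the strong law of large numbers and Egorov's theorem, there are a compact set $F_q$ with $\mu_q(F_q)>1-1/q$ and a number $s<1$ such that, for large $k$, every $I\in\cD_k$ meeting $F_q$ has $\mu_q(I)\ge2^{-sk}$. So $F_q$ has upper box dimension less than one, and is a Carleson set. The $q$-th arc contributes at most $2^{-l_q}(l_q+c_q)$ to $\int|\log\dist(\cdot,E)|$, where $c_q$ depends only on $F_q$. The gaps between the arcs contribute a finite amount. Thus $E$ is a Carleson set if $l_q$ grows fast enough.

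(iv) Fix $d$ and $q$. A block of order $0$ is a single digit. A block of order $i+1$ consists of $q$ digits, its \emph{pointer}, followed by $2^q$ blocks of order $i$. Divide the digits into consecutive blocks of order $d$, and mark all of these. Recursively, in each marked block of positive order, mark the sub-block whose index is the value of the pointer. Let $F_q$ be the compact set of points all of whose marked blocks of order $0$ vanish. Define $\mu_q$ by forcing these digits to vanish and letting all others be fair. Each block of order $d$ has exactly one forced digit, so the mass distribution principle shows that $F_q$ has Hausdorff dimension at least $1-2^{-q}$. Thus $E$ has Hausdorff dimension one.

Let $A_j$ be the event that digit $\tau_j+1$ lies in a marked block of order $d-j$. Then $A_1$ has probability at most $2^{-q}$. On $A_{j+1}\setminus A_j$, the block of order $d-j$ containing digit $\tau_{j+1}+1$ is marked, so it lies wholly after digit $\tau_j+1$. Its pointer must then take one particular value, specified by the first $\tau_j$ digits, and this has conditional probability $2^{-q}$. Hence $b_d(\mu_q)\le d2^{-q}$.

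On the other hand, take any block of order $d$. In $d$ rounds of subdivision we can read its successive marked pointers, and in one more round we can stop just before the forced digit. This gives partitions in $\cP_{d+1}$, of arbitrarily small mesh, all of whose arcs satisfy $I^+\cap F_q=\emptyset$. With one preliminary round we can do this simultaneously for any finite number of the copies. The remaining copies have arbitrarily small total mass, and atoms contribute their full mass in the limit. So $b_{d+2}(\mu)=1$ for every probability measure $\mu$ on $E$.
\end{proof}

\section{Proof of Theorem~\ref{T:growth}}\label{S:growth}

We use Peller's inequality \cite{Pe82}. It states that, for an absolute constant $C$, every power-bounded $T$ and every $h$ holomorphic near $\overline\DD$ satisfy
\begin{equation}\label{E:Peller}
\|h(T)\|\le CK(T)^2\Bigl(|h(0)|+\int_0^1\max_{|z|=r}|h'(z)|\,dr\Bigr).
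\end{equation}
If $\varphi$ is a trigonometric polynomial of degree $N$ and $m>2N$, then, by Bernstein's inequality, the bracket for $h=z^m\varphi$ is at most $3\|\varphi\|_\infty$. By density, if $T$ also satisfies \eqref{E:beurling}, then
\begin{equation}\label{E:far}
\limsup_{m\to\infty}\|T^m\varphi(T)\|\le3CK(T)^2\|\varphi\|_\infty\quad(\varphi\in\cA).
\end{equation}

We first treat sets of upper box dimension less than one. Let $E_t$ denote the closed $t$-neighbourhood of $E$ in $\CC$. In the next two lemmas, $E$ is a closed set with $\Lambda_\alpha(E)=0$ and $|E_t\cap\TT|=O(t^\gamma)$ for some $\gamma>0$, and $T$ is a power-bounded operator satisfying $\sigma(T)\subset E$ and \eqref{E:growth}. Constants may now depend on these data.

The proof of the first lemma combines a boundary estimate of Taylor--Williams type \cite{TW70} with a Phragm\'en--Lindel\"of argument of Dahlberg's type \cite{Da77}.

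\begin{lemma}\label{L:resolvent}
There exists $N$ such that $\|(\lambda-T)^{-1}\|\le C\dist(\lambda,E)^{-N}$ for $|\lambda|\le2$, $\lambda\notin E$.
\end{lemma}

\begin{proof}
The function $u(\lambda):=\log^+\|(\lambda-T)^{-1}\|$ is continuous and subharmonic on $\CC\setminus E$. The Neumann series at $\infty$ and at $0$ give
\begin{equation}\label{E:neumann}
u(\lambda)\le\log^+\frac{K(T)}{|\lambda|-1}\quad(|\lambda|>1),
\qquad u(\lambda)\le C(1-|\lambda|)^{\alpha-1}\quad(|\lambda|<1).
\end{equation}
Averaging over the disk with centre $\lambda$ and radius $\dist(\lambda,E)/2$, we get $u(\lambda)\le C\dist(\lambda,E)^{\alpha-1}$ for $|\lambda|\le2$.

Let $\zeta\in\TT\setminus E$ and $\rho:=\dist(\zeta,E)/4$. Consider the half-disk
\[
\{\lambda:|\lambda-(1+\rho^2)\zeta|<\rho,\ \re(\overline\zeta\lambda)<1+\rho^2\},
\]
which contains $\zeta$. On its diameter, $u\le\log(K(T)/\rho^2)$. On its semicircle, whose harmonic measure at $\zeta$ is at most $2\rho$, we have $u\le C\rho^{\alpha-1}$. Hence
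\[
u(\zeta)\le\psi(\zeta):=2\log\bigl(C/\dist(\zeta,E)\bigr).
\]
Our hypothesis on $|E_t\cap\TT|$ makes $e^{\gamma\psi/4}$ integrable on $\TT$. Let $v$ be the Poisson integral of the nonnegative function $\psi$. We claim that $u\le v$ in $\DD$.

Cover $E$ by finitely many open arcs $I_j$ with $\sum_j|I_j|^\alpha<\eps$. Let
\[
R_j:=\{r\zeta:\zeta\in\overline{I_j},\ 1-|I_j|\le r\le1\},
\]
and let $w_j$ be the Poisson integral of $1_{I_j}\dist(\cdot,\partial I_j)^{\alpha-1}$. Then $w_j(0)\le C|I_j|^\alpha$. A point $\lambda\in\DD\cap\partial R_j$ lies within $C(1-|\lambda|)$ of an endpoint of $I_j$. By considering the subarc of $I_j$ of length $1-|\lambda|$ at that endpoint, we see that $(1-|\lambda|)^{\alpha-1}\le Cw_j(\lambda)$. The closure of $\DD\setminus\bigcup_jR_j$ does not meet $E$, so the maximum principle gives $u\le v+C\sum_jw_j$ on that set. Letting $\eps\to0$ and using Harnack's inequality proves the claim.

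By Jensen's inequality, $v(\lambda)\le(4/\gamma)\log(C/(1-|\lambda|))$. So $u$ has a logarithmic bound on both sides of $\TT$. Averaging over disks once more gives the result.
\end{proof}

\begin{lemma}\label{L:box}
The operator $T$ is similar to a unitary.
\end{lemma}

\begin{proof}
For small $t>0$, put $a:=t^{-\gamma/3}$, and define, for $|z|<1+4t$,
\[
G_t(z):=\int_{E_t\cap\TT}\frac{|d\zeta|}{1+4t-\overline\zeta z},
\qquad
g_t(z):=\frac1{\log a}\int_a^{a^2}e^{-sG_t(z)}\,\frac{ds}s,
\]
where $|d\zeta|$ is arc length. Then $\re G_t>0$, so $|g_t|\le1$. We need three further properties as $t\to0$.

First, $|1-g_t(z)|\le a^2|G_t(z)|\le Ct^{\gamma/3}/(1-|z|)$ in $\DD$. Thus $g_t\to1$ locally uniformly in $\DD$.

Second, if $z\in E_t$, then $E_t\cap\TT$ contains an arc, of arc length $2t$, lying within $2t$ of $z$. Hence $\re G_t\ge1/9$ and $|g_t|\le e^{-a/9}$ on $E_t$. Consider the closed squares of a grid of side $t/4$ that meet $E_{t/2}$. The boundary of their union is a contour of bounded length in $E_t\setminus E_{t/2}$ surrounding $E$. By the Riesz--Dunford formula and Lemma~\ref{L:resolvent},
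\[
\|g_t(T)\|\le Ct^{-N}e^{-a/9}\to0.
\]

Third, the Schwarz--Pick lemma gives
\[
|g_t'(z)|\le\frac{|G_t'(z)|}{(\log a)\re G_t(z)}\le\frac2{(\log a)(1+4t-|z|)},
\]
and consequently $\int_0^1\max_{|z|=r}|g_t'|\,dr\le6/\gamma$.

Now fix $n\ge1$ and write $1-g_t=p_t+z^nh_t$, where $p_t$ is a polynomial of degree less than $n$ and $h_t$ is holomorphic. By the first property, the coefficients of $p_t$ tend to zero, and $h_t\to0$ locally uniformly in $\DD$. By the second, $h_t(T)\to T^{-n}$ in norm. For $2^{-1/n}\le|z|\le1$ we have
\[
|h_t'(z)|\le2|g_t'(z)|+2n|z|^{-n-1}+o(1),
\]
uniformly in $z$. So, by the third property, the bracket in \eqref{E:Peller} for $h_t$ is at most $12/\gamma+2+o(1)$. This bounds $\|T^{-n}\|$ independently of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:growth}]
(i)$\Rightarrow$(ii). Let $T$ be as in (ii). The exponent in \eqref{E:growth} is less than $1/2$, so \eqref{E:beurling} holds. Fix unit vectors $x,y$, and put $S(\varphi):=\langle\varphi(T)x,y\rangle$ for $\varphi\in\cA$. Let $\Omega$ be the union of the open arcs $J$ such that $S$ is bounded, for the supremum norm, on the functions in $\cA$ supported in $J$. Then $\Omega\supset\TT\setminus E$.

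Suppose that $\varphi\in\cA$ and $\supp\varphi\subset\Omega$. By a partition of unity, the functional $\psi\mapsto S(\varphi\psi)$ is given by a complex measure $\nu$ on $E$. For $m,n\ge0$, we have
\[
\int z^nz^m\,d\nu=\langle T^n(T^m\varphi(T)x),y\rangle.
\]
Theorems~\ref{T:upper} and \ref{T:sets}(i), applied to $z^m\nu$, show that $\|\nu\|\le C\|T^m\varphi(T)\|$. Letting $m\to\infty$ and using \eqref{E:far}, we obtain
\begin{equation}\label{E:uniform}
|S(\varphi)|\le C\|\varphi\|_\infty\quad(\varphi\in\cA,\ \supp\varphi\subset\Omega),
\end{equation}
where $C$ depends only on $K(T)$ and $\dim_PE$. If $\Omega=\TT$, then taking $\varphi=z^{-n}$ gives $|\langle T^{-n}x,y\rangle|\le C$, which is what we need. So it remains to show that $F:=\TT\setminus\Omega$ is empty.

Suppose that it is not. By \eqref{E:uniform} and the Hahn--Banach theorem, there is a complex measure $\nu_0$ on $\TT$ such that $S':=S-\nu_0$ annihilates all functions in $\cA$ supported in $\Omega$. Since $F\subset E$, Baire's theorem provides an open arc $J$ meeting $F$ such that $F':=\overline{F\cap J}$ has upper box dimension less than one. Choose $\chi\in\cA$ supported in $J$ and equal to $1$ near some point $\zeta\in F\cap J$.

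Let $T'$ be the direct sum of $T$ and multiplication by $z$ on $L^2(|\nu_0|)$. There are vectors $x',y'$ with $S'(\chi\varphi)=\langle\varphi(T')x',y'\rangle$ for all $\varphi\in\cA$. Put
\begin{align*}
H_1&:=\overline{\{\varphi(T')x':\varphi\in\cA\}},\\
H_2&:=\{v\in H_1:\langle\varphi(T')v,y'\rangle=0\text{ for all }\varphi\in\cA\}.
\end{align*}
Both spaces are invariant under $T'$ and its inverse. The induced operator $T''$ on $H_1/H_2$ is therefore power-bounded and satisfies \eqref{E:growth}. If $\varphi$ vanishes near $F'$, then $\supp(\chi\varphi)\subset\Omega$, so $S'(\chi\varphi\psi)=0$ for all $\psi\in\cA$, and hence $\varphi(T'')=0$. Thus $\sigma(T'')\subset F'$. By Lemma~\ref{L:box}, $T''$ is similar to a unitary (or acts on the zero space). As $y'\perp H_2$, the functional $\varphi\mapsto S'(\chi\varphi)$ is a matrix coefficient of $\varphi(T'')$, so it is given by a measure. This means that $\zeta\in\Omega$, a contradiction.

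(ii)$\Rightarrow$(i). This is the usual construction with a singular inner function; compare \cite{ERZ95,Ra24}. If $\Lambda_\alpha(E)>0$, then Frostman's lemma gives a nonzero positive measure $\nu$ on $E$ with $\nu(I)\le|I|^\alpha$ for all arcs $I$. It is singular, since $|E|=0$. The associated singular inner function $\Theta$ satisfies
\[
\log(1/|\Theta(\lambda)|)\le C(1-|\lambda|)^{\alpha-1}\quad(\lambda\in\DD).
\]
Let $T$ be the compressed shift on $H^2\ominus\Theta H^2$. It is a contraction with $\sigma(T)=\supp\nu\subset E$. Its powers tend strongly to zero, so it is not similar to a unitary. For $\lambda\in\DD$, we have $(T-\lambda)^{-1}=f(T)$, where $f:=(1-\Theta/\Theta(\lambda))/(z-\lambda)$. Hence
\[
\|(T-\lambda)^{-1}\|\le\frac2{|\Theta(\lambda)|(1-|\lambda|)}.
\]
Cauchy's estimate on the circle $|\lambda|=1-n^{-1/(2-\alpha)}$ now yields \eqref{E:growth}. So (ii) fails.
\end{proof}

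\end{document}
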